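\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\R}{\mathcal{R}_0}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ok}{\overline{\kappa}}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\oa}{\overline{a}}

\begin{document}

\title{The basic reproduction ratio of nonautonomous reaction-diffusion systems in arbitrary limits of the diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the basic reproduction ratio of a cooperative reaction-diffusion system when each of its $n$ diffusion coefficients tends, independently of the others, to zero, to a positive number or to infinity. We first prove that the exponential growth bound is continuous on the closed cube $[0,\infty]^n$, jointly with the reaction coefficients. The dependence on time is only assumed to be bounded and measurable, the system may be reducible, and each component has its own boundary condition. We then deduce all the limits of the basic reproduction ratio. For periodic systems we obtain the optimal uniform rate $\kappa^{\alpha/(2n+\alpha)}$ for small diffusion and $\alpha$-H\"older coefficients, and the optimal rate $\kappa^{-1}$ for large diffusion. For almost periodic equations the convergence can be arbitrarily slow. Finally, we treat a Zika model with fast hosts and slow vectors.
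\end{abstract}

\section{Introduction}

The basic reproduction ratio $\R$ decides whether a small infection dies out, and much work has gone into understanding how it responds to the movement of individuals. For the equation $u_t=\kappa\Delta u-\gamma(x)u+\beta(x)u$ on a bounded domain $\Omega$ with the Neumann condition, Allen, Bolker, Lou and Nevai \cite{ABLN} found that
$$
\lim_{\kappa\to0}\R(\kappa)=\max_{\oO}\frac{\beta}{\gamma},\qquad
\lim_{\kappa\to\infty}\R(\kappa)=\frac{\int_\Omega\beta\D x}{\int_\Omega\gamma\D x}.
$$
Autonomous systems were treated by Magal, Webb and Wu \cite{MWW} and by Chen and Shi \cite{CS}. Zhang and Zhao \cite[Theorem 4.1]{ZZ} considered time-periodic systems with H\"older coefficients and diffusion coefficients $\kappa=(\kappa_1,\dots,\kappa_n)$. They proved that $\R$ tends to the largest local ratio when all $\kappa_i\to0$. When all $\kappa_i\to\infty$, it tends to the ratio of the averaged system under Neumann conditions, and to zero under Dirichlet or Robin conditions. The first limit rests on a theorem of Bai and He \cite{BH} on principal eigenvalues, which extends \cite{Dancer,LL}. Further asymptotics for periodic systems are given in \cite{GM,Liu}.

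These three limits concern two vertices of the cube $[0,\infty]^n$, and they require periodicity. Yet hosts and vectors may move on very different scales, and environments do not repeat exactly. The dependence on two separate diffusion rates has been analyzed for particular autonomous vector-host models (see, e.g., \cite{MWW,ZWW}). Without periodicity, Lam and Lou \cite{LL2} studied large diffusion for scalar equations. Recently Li, Lou and Wang \cite{LLW} obtained the small diffusion limit of scalar principal Floquet exponents, under a boundedness condition on time integrals of spatial derivatives of the potential.

Our aim is to remove both restrictions for general systems. The main result, Theorem \ref{thm:R0}, states that
$$
\lim_{\kappa\to\kappa^*}\R(\kappa)=\R(\kappa^*)\qquad\text{for every }\kappa^*\in[0,\infty]^n,
$$
and allows the reaction coefficients to vary with $\kappa$. The limit is the ratio of a hybrid system, which has an ODE at each point where $\kappa_i^*=0$ and a spatially averaged equation where $\kappa_i^*=\infty$. Such systems include the degenerate systems of \cite{LZZ} and linear shadow systems \cite{HS}. The time dependence is arbitrary. We need no irreducibility, no regularity of the diffusion matrices, and no relation between the speeds at which the $\kappa_i$ converge. Continuity in $x$ is required only of the couplings among components whose diffusion vanishes. Without it the limit may fail to exist.

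We also make the three limits of \cite{ZZ} quantitative (Theorem \ref{thm:rate}). For periodic coefficients that are $\alpha$-H\"older in $x$, the error is $O((\max_i\kappa_i)^{\alpha/(2n+\alpha)})$ for small diffusion, provided the limit is positive. For large diffusion it is $O(1/\min_i\kappa_i)$. The second rate is attained, and the first is the best one that holds uniformly in the coefficients. We do not obtain rates when some, but not all, of the $\kappa_i^*$ vanish.

As in \cite{ZZ}, we use a theorem of Thieme \cite{Thieme} to pass from $\R$ to a growth bound. The main difficulty is the lower semicontinuity of that bound, since there is no period map, and the limiting evolution is in general neither compact nor irreducible. We decompose the evolution according to its last visits to the diffusing components, as one does for Markov chains. This bounds the norm by superadditive quantities, to which the subadditive ergodic theorem applies. The use of superadditivity for diagonal entries of positive matrix products goes back to Kingman \cite{K2}.

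Section \ref{sec:pre} sets up the limiting systems and collects our tools. Section \ref{sec:omega} proves the continuity of the growth bound, and section \ref{sec:R0} that of $\R$. Rates are discussed in section \ref{sec:rate}, and the Zika model in section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

In this section, we define the evolution family and $\R$ for every $\kappa\in[0,\infty]^n$, and prove some auxiliary results.

Let $\Omega\subset\Real^N$ be a bounded connected Lipschitz domain and $H=L^2(\Omega)$. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for $L^2$ norms, and use the same symbols for the induced operator norms. Inequalities between matrices are entrywise, and $\one=(1,\dots,1)^T$. Put $\ok=\max_i\kappa_i$ and $\uk=\min_i\kappa_i$. A \emph{coefficient matrix} is a bounded Borel function $M=(m_{ij}):\oO\times\Real\to\Real^{n\times n}$. It is \emph{cooperative} if $m_{ij}\ge0$ for $i\ne j$. Convergence of coefficient matrices refers to the norm $\|M\|_\infty=\sup|M|$.

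For $1\le i\le n$, let $a^i(x,t)$ be a measurable symmetric matrix with eigenvalues in $[\underline a,\oa]\subset(0,\infty)$, and let
$$
\cE_i(t;u,v)=\int_\Omega a^i\nabla u\cdot\nabla v\D x+\int_{\partial\Omega}b_iuv\D S .
$$
Each index has its own boundary condition. It is Dirichlet (form domain $H_0^1$, $b_i=0$), Neumann ($H^1$, $b_i=0$) or Robin ($H^1$, with $b_i(x,t)$ measurable and between two positive constants).

For $0<d<\infty$, let $G_i^d(t,s)$ be the evolution family of weak solutions of $u_t=d\,\nabla\cdot(a^i\nabla u)$ given by the form $d\,\cE_i$. It consists of positive contractions of $H$, and its adjoint solves a time-reversed problem of the same type. Set $G_i^0=\Id$. Set $G_i^\infty=\Pi$ for a Neumann index, where $\Pi u=|\Omega|^{-1}\int_\Omega u\D x$, and $G_i^\infty=0$ otherwise.

\begin{lemma}\label{lem:G}
The following statements hold for each $i$.
\begin{enumerate}
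\item[\rm(i)] There is $\gamma_0>0$ such that, for $d,d'\in(0,\infty)$,
$$
\|G_i^d(t,s)-G_i^{d'}(t,s)\|\le\frac{|d-d'|}{\sqrt{dd'}},\qquad
\|G_i^d(t,s)-G_i^\infty\|\le e^{-\gamma_0d(t-s)}.
$$
\item[\rm(ii)] For $h>0$, the operators $G_i^d(s+h,s)$ and their adjoints tend to $\Id$ as $d\to0$, uniformly in $s$ and on compact subsets of $H$.
\item[\rm(iii)] For $d\in(0,\infty]$ and $h>0$, the operators $G_i^d(s+h,s)$, $s\in\Real$, have uniformly bounded kernels. They and their adjoints map the unit ball of $H$ into one compact set.
\item[\rm(iv)] Let $d^*\in(0,\infty]$ with $G_i^{d^*}\ne0$, let $h>0$, and let $D\subset\Omega$ be compact. There is $c>0$ such that the kernel of $G_i^d(s+h,s)$ is at least $c$ on $D\times D$, for all $s$ and all $d$ near $d^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u,\tilde u$ be the solutions for $d,d'$ with initial value $\phi$, and let $z=u-\tilde u$. Then
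$$
\frac12\frac{\mathrm d}{\mathrm dt}\|z\|^2=-d\,\cE_i(z,z)-(d-d')\cE_i(\tilde u,z)\le\frac{(d-d')^2}{4d}\cE_i(\tilde u,\tilde u).
$$
Since $\int_s^t\cE_i(\tilde u,\tilde u)\le\|\phi\|^2/(2d')$, the first bound follows. The second follows from the energy identity and the Poincar\'e inequality for the boundary condition in question.

(ii) For $\phi\in H_0^1(\Omega)$, testing with $u-\phi$ gives in the same way
\begin{equation}\label{eq:strong}
\|G_i^d(s+h,s)\phi-\phi\|^2\le\oa\,dh\|\nabla\phi\|^2,
\end{equation}
and likewise for the adjoint. The claim follows by density and contractivity.

(iii) The case $d=\infty$ is clear. For finite $d$, the Nash estimate bounds the kernel in terms of $\Omega$, $dh$ and the bounds on the coefficients, under each of the three boundary conditions \cite{Daners}. The images of the unit ball are thus bounded in $L^\infty(\Omega)$. They are equicontinuous on compact subsets of $\Omega$ by the interior H\"older estimate \cite{Nash,Moser}, and hence relatively compact in $H$.

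(iv) Let $d^*<\infty$ and $d\in[d^*/2,2d^*]$. Fix $0\le\phi\in C_c^\infty(\Omega)$ with $\|\phi\|=1$. By \eqref{eq:strong}, $\langle G_i^d(t',s')\phi,\phi\rangle\ge1/2$ for an interval $[s',t']$ of fixed small length, concentric with $[s,s+h]$. So the kernel of $G_i^d(t',s')$ is at least $1/(2|\Omega|)$ at some point of $(\operatorname{supp}\phi)^2$. Now apply the interior Harnack inequality \cite{Moser}, first in the forward variables and then in the backward ones.

Let $d^*=\infty$, so that the index is Neumann. By rescaling time, $G_i^d(s+1/d,s)$ has a kernel bounded independently of $d$ and $s$. Split off a time interval of length $1/d$ at each end of $[s,s+h]$ and use (i) in between. This bounds the kernel of $G_i^d(s+h,s)-\Pi$ by $Ce^{-\gamma_0(dh-2)}$, which tends to zero.
\end{proof}

For $\kappa\in[0,\infty]^n$, let $G_\kappa=\operatorname{diag}(G_i^{\kappa_i})$. Then $P_\kappa=G_\kappa(s,s)$ is a positive orthogonal projection of $H^n$ onto a closed sublattice $X_\kappa$. For cooperative $M$, let $U=U_{\kappa,M}$ be the solution of
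\begin{equation}\label{eq:duhamel}
U(t,s)=G_\kappa(t,s)+\int_s^tG_\kappa(t,\tau)M(\tau)U(\tau,s)\D\tau,
\end{equation}
where $M(\tau)$ is multiplication by $M(\cdot,\tau)$. Explicitly,
\begin{equation}\label{eq:dyson}
U(t,s)=\sum_{k\ge0}\ \int\limits_{s<t_1<\dots<t_k<t}G_\kappa(t,t_k)M(t_k)\cdots M(t_1)G_\kappa(t_1,s)\D t_1\cdots\mathrm dt_k .
\end{equation}
We have $U=P_\kappa UP_\kappa$, and on $X_\kappa$ this is the evolution family of
\begin{equation}\label{eq:hybrid}
\begin{cases}
\partial_tu_i=(Mu)_i,&\kappa_i=0,\\
\partial_tu_i=\kappa_i\nabla\cdot(a^i\nabla u_i)+(Mu)_i,&0<\kappa_i<\infty,\\
u_i=u_i(t),\quad u_i'=\Pi(Mu)_i,&\kappa_i=\infty,\ i\text{ Neumann},\\
u_i=0,&\kappa_i=\infty,\ i\text{ Dirichlet or Robin}.
\end{cases}
\end{equation}
Boundary conditions are imposed only in the second line. Replacing $M$ by $M+c\,\Id$ multiplies $U$ by $e^{c(t-s)}$. In particular, $U$ is positive. Its exponential growth bound is, by submultiplicativity,
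$$
\omega(\kappa,M)=\lim_{\tau\to\infty}\frac1\tau\ln\sup_s\|U(s+\tau,s)\|=\inf_{\tau>0}\frac1\tau\ln\sup_s\|U(s+\tau,s)\|.
$$
It equals $-\infty$ if $X_\kappa=\{0\}$.

Call a pair $(V,F)$ of coefficient matrices \emph{admissible} if $-V$ is cooperative and $F\ge0$. When $\omega(\kappa,-V)<0$, we follow \cite{Thieme} and define $\R(\kappa,V,F)$ as the spectral radius on $L^2(\Real,X_\kappa)$ of
$$
[Qu](t)=\int_{-\infty}^tU_{\kappa,-V}(t,s)F(s)u(s)\D s .
$$
If $X_\kappa=\{0\}$, we set $\R=0$. We write $\R(\kappa)$ when $V$ and $F$ are fixed.

\begin{lemma}\label{lem:sign}
For each $\mu>0$, $\R(\kappa,V,F)-\mu$ and $\omega(\kappa,-V+F/\mu)$ have the same sign.
\end{lemma}

\begin{proof}
The maps $u\mapsto U_{\kappa,M}(\cdot,\cdot-\tau)u(\cdot-\tau)$, $\tau\ge0$, form a positive $C_0$-semigroup on $L^2(\Real,X_\kappa)$. Its generator $B_M$ has spectral bound $s(B_M)=\omega(\kappa,M)$ \cite[Chapter 3]{CL}. Moreover, $B_{-V+F/\mu}=B_{-V}+P_\kappa F/\mu$ and $Q=-B_{-V}^{-1}P_\kappa F$. We conclude by \cite[Theorem 3.5]{Thieme}: if $B$ and $B+C$ are resolvent positive, $C\ge0$ and $s(B)<0$, then $s(B+C)$ has the sign of $r(-B^{-1}C)-1$.
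\end{proof}

In the smooth periodic setting of \cite{ZZ}, $U(s+1,s)$ maps $H^n$ boundedly into the space of continuous functions used there. The growth bounds in the two spaces therefore agree. By Lemma \ref{lem:sign} and \cite[Corollary 2.1]{ZZ}, so do the two definitions of $\R$.

For a bounded measurable matrix function $A(t)$, let $O_A(t,s)$ be the evolution family of $y'=A(t)y$, and let $\omega(A)$ be its growth bound. Put
$$
o_A(\tau)=\sup_s|O_A(s+\tau,s)|,\qquad\Gamma_\lambda(A)=\int_0^\infty e^{-\lambda\tau}o_A(\tau)\D\tau .
$$
Since $o_A(\tau)\ge e^{\omega(A)\tau}$, $\Gamma_\lambda(A)$ is finite exactly when $\lambda>\omega(A)$. Iterating the variation of constants formula gives $o_{A'}\le\sum_{k\ge0}\|A'-A\|_\infty^k\,o_A^{*(k+1)}$, where $*$ denotes convolution. Hence
\begin{equation}\label{eq:Gamma}
2\|A'-A\|_\infty\Gamma_\lambda(A)\le1\quad\Longrightarrow\quad\Gamma_\lambda(A')\le2\Gamma_\lambda(A).
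\end{equation}

The next lemma takes the place of periodicity. A function $f(k,l)$ of integers $k\le l$ is \emph{subadditive} if $f(k,m)\le f(k,l)+f(l,m)$ for $k\le l\le m$, and \emph{superadditive} if $-f$ is subadditive.

\begin{lemma}\label{lem:erg}
Let $f$ be subadditive and let $g_i$, $i\in J$, be finitely many superadditive functions, all bounded in modulus by $C(l-k)$. Assume that
\begin{equation}\label{eq:exit}
f(k,l)\le C\ln(2+l-k)+\max\sum_{j=1}^qg_{i_j}(k_j,l_j),
\end{equation}
where the maximum is over $0\le q\le n$, $i_j\in J$ and $k\le k_1\le l_1\le\dots\le k_q\le l_q\le l$. If $\lim_{p\to\infty}p^{-1}\sup_kf(k,k+p)>0$, then there are $i\in J$, $p\ge1$ and $\delta>0$ such that
$$
\sup_k\sum_{j=0}^{m-1}g_i\big(k+jp,k+(j+1)p\big)\ge\delta m\qquad\text{for all }m\ge1.
$$
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure, under pointwise convergence, of the translates of the array $(f,(g_i))$ by $(k,l)\mapsto(k+j,l+j)$, $j\in\mathbb Z$. It is compact and metrizable, and the shift is a homeomorphism of $\Sigma$. Every $z=(f^z,(g_i^z))\in\Sigma$ satisfies the same bounds, the same additivity inequalities and \eqref{eq:exit}.

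For a subadditive sequence of continuous functions on a compact dynamical system, the growth rate of the maxima is the supremum of the almost sure growth rates over all ergodic measures \cite{Schreiber}. So there is an ergodic measure $\nu$ with $f^z(0,p)/p\to\Lambda>0$ for $\nu$-a.e.\ $z$. By Kingman's theorem \cite{K2}, also
$$
\frac{g_i^z(0,p)}p\to\Lambda_i:=\sup_{m\ge1}\frac1m\int_\Sigma g_i^z(0,m)\D\nu\qquad\nu\text{-a.e.}
$$
Fix $z$ at which all these limits hold. Uniformly for $0\le k\le l\le p$,
$$
g_i^z(k,l)\le g_i^z(0,l)-g_i^z(0,k)=\Lambda_i(l-k)+o(p).
$$
Then \eqref{eq:exit} on $[0,p]$ gives $\Lambda\le\max\{0,\max_i\Lambda_i\}$. Thus $\delta:=\int g_i^z(0,p)\D\nu>0$ for some $i$ and $p$. The continuous function $z\mapsto\sum_{j<m}g_i^z(jp,(j+1)p)$ has integral $\delta m$. Its supremum over the dense set of translates is therefore at least $\delta m$.
\end{proof}

\section{The exponential growth bound}\label{sec:omega}

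In this section, we prove that $\omega$ is continuous at every point of the cube. We begin with two estimates for small diffusion. The first adapts the diagonal Lyapunov functions known for $M$-matrices \cite[Chapter 6]{BP}.

\begin{lemma}\label{lem:upper}
Let $\ok<\infty$ and let $0\le M\le A$ be coefficient matrices. Assume that $|A(x,t)-A(y,t)|\le L|x-y|$ and $\Gamma:=\sup_x\Gamma_\lambda(A(x,\cdot))<\infty$. Then
$$
\|U_{\kappa,M}(t,s)\|\le\sqrt n\,\lambda\Gamma\exp\big((\lambda+n\oa\,\ok L^2\Gamma^2)(t-s)\big).
$$
\end{lemma}

\begin{proof}
Write $O_x=O_{A(x,\cdot)}$ and define
$$
v(x,t)=\int_{-\infty}^te^{-\lambda(t-s)}O_x(t,s)\one\D s,\qquad
w(x,t)=\int_t^\infty e^{-\lambda(s-t)}O_x(s,t)^T\one\D s .
$$
Since $O_x\ge\Id$, we have $\lambda>0$ and $1/\lambda\le v_i,w_i\le\sqrt n\,\Gamma$. Moreover,
$$
\partial_tv=(A-\lambda)v+\one,\qquad-\partial_tw=(A^T-\lambda)w+\one .
$$
Subtracting the equations at $x$ and $y$ gives
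$$
v(x,t)-v(y,t)=\int_{-\infty}^te^{-\lambda(t-s)}O_x(t,s)\big(A(x,s)-A(y,s)\big)v(y,s)\D s .
$$
Hence $|v_i(x,t)-v_i(y,t)|\le\sqrt nL\Gamma|x-y|\,v_i(x,t)$, and the same holds for $w_i$. So $\rho_i=w_i/v_i$ is Lipschitz in $(x,t)$, and
$$
|\nabla\rho_i|\le2\sqrt nL\Gamma\rho_i,\qquad\rho_i^{\pm1}\le\sqrt n\,\lambda\Gamma .
$$

It suffices to consider a solution $u\ge0$ of \eqref{eq:hybrid}. With $z_i=u_i/v_i$, the equations for $v$ and $w$ give, pointwise,
$$
\sum_i\big(u_i^2\partial_t\rho_i+2\rho_iu_i(Au)_i\big)\le2\lambda\sum_i\rho_iu_i^2-\sum_{i,j}w_iA_{ij}v_j(z_i-z_j)^2 .
$$
If $\kappa_i>0$, completing the square gives
$$
-2\kappa_i\cE_i(u_i,\rho_iu_i)\le\frac{\oa\kappa_i}2\int_\Omega\frac{|\nabla\rho_i|^2}{\rho_i}u_i^2\D x\le2n\oa\,\ok L^2\Gamma^2\int_\Omega\rho_iu_i^2\D x .
$$
Thus $E=\sum_i\int_\Omega\rho_iu_i^2\D x$ satisfies $E'\le2(\lambda+n\oa\,\ok L^2\Gamma^2)E$, and the lemma follows.
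\end{proof}

The second estimate uses the logarithmic test function of Nash \cite{Nash} and Moser \cite{Moser}.

\begin{lemma}\label{lem:lower}
Let $\ok<\infty$, $M\ge0$, and $\zeta\in C_c^\infty(\Omega)$ with $\|\zeta\|=1$. If $0\le A(t)\le M(x,t)$ for all $x\in\operatorname{supp}\zeta$ and all $t$, then
$$
\omega(\kappa,M)\ge\omega(A)-\oa\,\ok\|\nabla\zeta\|^2 .
$$
\end{lemma}

\begin{proof}
Let $u=U_{\kappa,M}(t,s)\one$ and $z_i=u_i+\delta e^{n\|M\|_\infty(t-s)}$ with $\delta>0$. Then $z$ is a positive supersolution of the differential equations in $\Omega$. Put $y_i=\exp\int_\Omega\zeta^2\ln z_i\D x$. Testing with $\zeta^2/z_i$ gives
$$
\frac{y_i'}{y_i}\ge\kappa_i\int_\Omega a^i\nabla\ln z_i\cdot\big(\zeta^2\nabla\ln z_i-2\zeta\nabla\zeta\big)\D x+\sum_j\int_\Omega\zeta^2m_{ij}\frac{z_j}{z_i}\D x ,
$$
where the first term is absent if $\kappa_i=0$. That term is at least $-\oa\,\ok\|\nabla\zeta\|^2$. By Jensen's inequality, the sum is at least $\sum_jA_{ij}y_j/y_i$. Comparison for cooperative ODE systems yields
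$$
y(t)\ge e^{-\oa\,\ok\|\nabla\zeta\|^2(t-s)}O_A(t,s)\one .
$$
Finally, $y_i\le\int_\Omega\zeta^2z_i\D x$ by Jensen's inequality, and $|O_A\one|\ge|O_A|$. Let $\delta\to0$.
\end{proof}

Now fix $\kappa^*\in[0,\infty]^n$ and put $I=\{i:\kappa_i^*=0\}$. We use the following condition on a coefficient matrix $M$.
\begin{itemize}
\item[(C)] The set $\{m_{ij}(\cdot,t):t\in\Real\}$ is relatively compact in $C(\oO)$ if $i,j\in I$, and in $L^1(\Omega)$ if exactly one of $i,j$ lies in $I$.
\end{itemize}
The condition is void if $I=\emptyset$. It holds at every $\kappa^*$ if $M$ is continuous in $x$ uniformly in $t$.

Let $M^*\ge0$ satisfy (C). Denote by $S_{\kappa,M}$ the evolution family of the subsystem with indices in $I$ and matrix $M_I=(m_{ij})_{i,j\in I}$, extended by zero to $H^n$. Write $U^*$ and $S^*$ for the families at $(\kappa^*,M^*)$, and set
$$
\omega^*=\omega(\kappa^*,M^*),\qquad\omega_0=\sup_{x\in\oO}\omega(M_I^*(x,\cdot)).
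$$
If $I=\emptyset$, then $S_{\kappa,M}=0$ and $\omega_0=-\infty$. We have $0\le S^*\le U^*$ by \eqref{eq:dyson}, and $\|S^*(t,s)\|=\max_x|O_{M_I^*(x,\cdot)}(t,s)|$. Hence $\omega_0\le\omega^*$.

\begin{lemma}\label{lem:slow}
For each $\lambda>\omega_0$ there is $C$ such that $\|S_{\kappa,M}(t,s)\|\le Ce^{\lambda(t-s)}$ for all $(\kappa,M)$ near $(\kappa^*,M^*)$ with $M\ge0$. In particular, the growth bound of $S^*$ is $\omega_0$.
\end{lemma}

\begin{proof}
Fix $\lambda'\in(\omega_0,\lambda)$. By \eqref{eq:Gamma}, (C) and the compactness of $\oO$, the number $\Gamma=\sup_x\Gamma_{\lambda'}(M_I^*(x,\cdot))$ is finite. For $i,j\in I$, put
\begin{equation}\label{eq:supconv}
A_{ij}(x,t)=\eta+\max_{y\in\oO}\big(m_{ij}^*(y,t)-L|x-y|\big).
\end{equation}
These functions are $L$-Lipschitz in $x$. By (C), we can fix $L$ large and $\eta>0$ small so that $2\Gamma\|A-M_I^*\|_\infty\le1$. Then $\Gamma_{\lambda'}(A(x,\cdot))\le2\Gamma$, and $M_I\le A$ whenever $\|M-M^*\|_\infty\le\eta$. Apply Lemma \ref{lem:upper} to the subsystem, with $\max_{i\in I}\kappa_i$ small.
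\end{proof}

In general $S_{\kappa,M}$ does not converge in operator norm, but the rest of the evolution does.

\begin{lemma}\label{lem:norm}
For each $\tau>0$, as $(\kappa,M)\to(\kappa^*,M^*)$,
$$
\sup_s\big\|(U_{\kappa,M}-S_{\kappa,M})(s+\tau,s)-(U^*-S^*)(s+\tau,s)\big\|\to0 .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:dyson}, replacing $M$ by $M^*$ costs $O(\|M-M^*\|_\infty)$, uniformly in $\kappa$ and $s$. So let $M=M^*$. The entries of $(U_{\kappa,M}-S_{\kappa,M})(s+\tau,s)$ are sums of integrals, over $0<t_1<\dots<t_k<\tau$, of products
\begin{equation}\label{eq:word}
G_{i_k}^{\kappa_{i_k}}(s+\tau,s+t_k)\,m_{i_ki_{k-1}}(s+t_k)\cdots m_{i_1i_0}(s+t_1)\,G_{i_0}^{\kappa_{i_0}}(s+t_1,s)
\end{equation}
in which at least one index lies outside $I$. The terms of order $k$ have total norm at most $n(n\tau\|M\|_\infty)^k/k!$. Take any sequence $\kappa\to\kappa^*$ and any sequence of initial times $s$. By dominated convergence, it suffices to fix the indices and the $t_l$, and to show that replacing $\kappa$ by $\kappa^*$ changes \eqref{eq:word} by $o(1)$ in norm.

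First replace all the factors with $i_l\notin I$, using Lemma \ref{lem:G}(i). Let $l_0$ be the least such $l$.

Next replace the factors with $i_l\in I$ and $l>l_0$ by $\Id$, in increasing order of $l$. At each stage, the operator to the right of the factor has the form $m\cdots m\,G_j^{\kappa_j^*}W$. Here $j\notin I$, $W$ is uniformly bounded, and each entry $m$ has an index in $I$. A uniformly bounded family of multipliers that is relatively compact in $L^1$ maps a compact subset of $H$ into a compact set. By (C) and Lemma \ref{lem:G}(iii), the operator therefore maps the unit ball into a compact set independent of $s$ and $\kappa$. By Lemma \ref{lem:G}(ii), the replacement costs $o(1)$.

Finally, treat the factors with $l<l_0$ in decreasing order of $l$, applying the same argument to the adjoint product.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:omega}
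Let $\kappa^*\in[0,\infty]^n$, and let $M^*$ be cooperative and satisfy {\rm(C)}. Then $\omega(\kappa,M)\to\omega(\kappa^*,M^*)$ as $\kappa\to\kappa^*$ in $[0,\infty]^n$ and $M\to M^*$ through cooperative matrices.
\end{theorem}

\begin{proof}
After adding a fixed multiple of $\Id$, we may assume that $M,M^*\ge0$.

\medskip
{\it Step 1. $\limsup\omega(\kappa,M)\le\omega^*$.}

Let $\lambda>\omega^*$. Since $0\le U^*-S^*\le U^*$, Lemmas \ref{lem:slow} and \ref{lem:norm} give a constant $C$ such that, for every $\tau>0$,
$$
\limsup_{(\kappa,M)\to(\kappa^*,M^*)}\ \sup_s\|U_{\kappa,M}(s+\tau,s)\|\le Ce^{\lambda\tau}.
$$
Hence $\limsup\omega(\kappa,M)\le\lambda+\tau^{-1}\ln C$. Let $\tau\to\infty$ and $\lambda\downarrow\omega^*$.

\medskip
{\it Step 2. If $\omega_0<\lambda<\omega^*$, then $\omega(\kappa,M)\ge\lambda$ near $(\kappa^*,M^*)$.}

Let $J=\{i\notin I:G_i^{\kappa_i^*}\ne0\}$. This set is nonempty, for otherwise $U^*=S^*$ and $\omega^*=\omega_0$. For $h\in(0,1)$ and $k\in\mathbb Z$, put $U_k=U^*((k+1)h,kh)$. Let $D\subset\Omega$ be a compact set of positive measure. For $i\in J$, let $Z_{k,i}$ act on the $i$-th component as
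$$
1_D\,G_i^{\kappa_i^*}((k+1)h,kh)\,1_D,
$$
and as zero on the others. The kernels are bounded by Lemma \ref{lem:G}(iii). So we can choose $D=D(h)$ such that this truncation changes $G_i^{\kappa_i^*}((k+1)h,kh)$ by at most $h$ in norm, for all $k$. Put
$$
R_k=U_k-\sum_{i\in J}Z_{k,i}\ge0 .
$$

{\it Claim 1.} For small $h$ there is $C_h$ with $\|R_{l-1}\cdots R_k\|\le C_he^{\lambda h(l-k)}$ for all $k\le l$.

Write elements of $H^n$ as $(\phi,\psi)$, where $\phi$ collects the components in $I$. By \eqref{eq:dyson}, the $(I,I)$ block of $R_k$ is $S^*((k+1)h,kh)+O(h^2)$, and the other three blocks are $O(h)$, uniformly in $k$. Fix $\lambda'\in(\omega_0,\lambda)$ and put
$$
[\phi]_s=\sup_{t\ge s}e^{-\lambda'(t-s)}\|S^*(t,s)\phi\| .
$$
By Lemma \ref{lem:slow}, $\|\phi\|\le[\phi]_s\le C\|\phi\|$. If $(\phi',\psi')=R_k(\phi,\psi)$, it follows that
$$
[\phi']_{(k+1)h}+\sqrt h\,\|\psi'\|\le\big(e^{\lambda'h}+Ch^{3/2}\big)[\phi]_{kh}+Ch\|\psi\|,
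$$
with $C$ independent of $h$ and $k$. For small $h$, the right side is at most $e^{\lambda h}([\phi]_{kh}+\sqrt h\,\|\psi\|)$. Iteration proves Claim 1.

From now on $h$ and $D$ are fixed. Let $\psi_i=1_De_i$, where $e_i$ is the $i$-th unit vector, and let $\psi_i\otimes\psi_i$ be the operator $u\mapsto\langle u,\psi_i\rangle\psi_i$. Put $U_k^{\kappa,M}=U_{\kappa,M}((k+1)h,kh)$. By Lemma \ref{lem:G}(iii) and (iv), there are $c,C>0$ such that
\begin{equation}\label{eq:rankone}
Z_{k,i}\le C\,\psi_i\otimes\psi_i,\qquad U_k^{\kappa,M}\ge c\,\psi_i\otimes\psi_i
\end{equation}
for all $k$, all $i\in J$ and all $(\kappa,M)$ near $(\kappa^*,M^*)$. For $k<l$, define
\begin{align*}
f(k,l)&=\ln\|U_{l-1}\cdots U_k\|-\lambda h(l-k),\\
g_i^{\kappa,M}(k,l)&=\ln\big(c\,\langle U_{l-1}^{\kappa,M}\cdots U_{k+1}^{\kappa,M}\psi_i,\psi_i\rangle\big)-\lambda h(l-k),
\end{align*}
where an empty product is $\Id$. Set both equal to zero for $k=l$, and write $g_i=g_i^{\kappa^*,M^*}$.

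The function $f$ is subadditive. Applying the second inequality in \eqref{eq:rankone} to an intermediate factor shows that $g_i^{\kappa,M}$ is superadditive. As $g_i(k,k+1)$ is a finite constant, we get $g_i(k,l)\ge-C(l-k)$. Comparison with $g_i(k-1,l)$ gives the same kind of lower bound for $f(k,l)$. Upper bounds $C(l-k)$ follow from $\|U_k\|\le e^{h\|M^*\|_\infty}$.

{\it Claim 2.} The functions $f$ and $g_i$ satisfy \eqref{eq:exit}.

Expand $U_{l-1}\cdots U_k$ into words, choosing at each time $m$ either $R_m$ or one of the $Z_{m,i}$. In a given word, let $k_1$ be the first time at which a letter $Z$ occurs, and let $i_1$ be its index. Let $l_1\ge k_1$ be the last time at which a letter $Z$ with index $i_1$ occurs. Repeat this on the times after $l_1$ to define $k_2,i_2,l_2$, and so on. The indices $i_j$ are distinct, so the procedure stops after $q\le n$ stages. Outside the intervals $[k_j,l_j]$ all letters are $R$.

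Consider the sum of the words with given data $(i_j,k_j,l_j)_{j\le q}$. All letters are positive operators. Hence this sum is dominated by the product that has letters $R$ outside these intervals, and has on the $j$-th interval the factor
$$
Z_{l_j,i_j}U_{l_j-1}\cdots U_{k_j+1}Z_{k_j,i_j}\qquad(\text{or }Z_{k_j,i_j}\text{ if }k_j=l_j).
$$
By \eqref{eq:rankone}, this factor has norm at most $C\exp\big(g_{i_j}(k_j,l_j)+\lambda h(l_j-k_j)\big)$. Claim 1 bounds each of the at most $n+1$ runs of letters $R$. The product thus has norm at most
$$
C\exp\Big(\lambda h(l-k)+\sum_{j=1}^qg_{i_j}(k_j,l_j)\Big).
$$
There are at most $C(1+l-k)^{2n}$ possible data, and Claim 2 follows.

Since $p^{-1}\sup_kf(k,k+p)\to(\omega^*-\lambda)h>0$, Lemma \ref{lem:erg} provides $i$, $p$ and $\delta$. We have $S_{\kappa,M}\psi_i=0$, and $g_i(k,k+p)$ is bounded in $k$. So Lemma \ref{lem:norm} shows that, near $(\kappa^*,M^*)$,
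$$
g_i^{\kappa,M}(k,k+p)\ge g_i(k,k+p)-\delta\qquad\text{for all }k .
$$
By superadditivity, $\sup_kg_i^{\kappa,M}(k,k+mp)\ge0$ for every $m$. Thus, for $m\ge2$,
$$
c|D|\sup_s\|U_{\kappa,M}(s+(mp-1)h,s)\|\ge e^{\lambda hmp},
$$
and $\omega(\kappa,M)\ge\lambda$.

\medskip
{\it Step 3. $\liminf\omega(\kappa,M)\ge\omega_0$.}

Steps 1 and 2 prove the theorem when $I=\emptyset$. Apply that case with all $\kappa_i=\infty$, Neumann conditions, and coefficients independent of $x$. It shows that $A\mapsto\omega(A)$ is continuous on bounded cooperative matrix functions of any size.

Now let $I\ne\emptyset$, $x\in\oO$ and $\eta>0$. Let $A_\eta(t)$ have the entries $(m_{ij}^*(x,t)-2\eta)_+$, $i,j\in I$. By (C), we can choose $\zeta\in C_c^\infty(\Omega)$ with $\|\zeta\|=1$, supported so close to $x$ that $A_\eta\le M_I$ on its support whenever $\|M-M^*\|_\infty\le\eta$. Since $U_{\kappa,M}\ge S_{\kappa,M}$, Lemma \ref{lem:lower} gives $\liminf\omega(\kappa,M)\ge\omega(A_\eta)$. Let $\eta\to0$ and take the supremum over $x$.

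Step 2 gives $\liminf\omega(\kappa,M)\ge\omega^*$ when $\omega^*>\omega_0$, and Step 3 gives it when $\omega^*=\omega_0$.
\end{proof}

\section{The basic reproduction ratio}\label{sec:R0}

In this section, we obtain all the limits of $\R$, and show that the continuity required in (C) cannot be dropped.

\begin{theorem}\label{thm:R0}
Let $\kappa^*\in[0,\infty]^n$. Let $(V^*,F^*)$ be an admissible pair of matrices satisfying {\rm(C)}, with $\omega(\kappa^*,-V^*)<0$. Then $\R(\kappa,V,F)$ is defined for all $\kappa$ near $\kappa^*$ and all admissible $(V,F)$ near $(V^*,F^*)$, and
$$
\lim_{(\kappa,V,F)\to(\kappa^*,V^*,F^*)}\R(\kappa,V,F)=\R(\kappa^*,V^*,F^*).
$$
At the two extreme vertices, the limit has the following form.
\begin{enumerate}
\item[\rm(i)] If $\kappa^*=0$, it equals $\max_{x\in\oO}R_0(x)$, where $R_0(x)$ is the ratio of the ODE system with matrices $V^*(x,\cdot)$ and $F^*(x,\cdot)$.
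\item[\rm(ii)] If all $\kappa_i^*=\infty$, it is the ratio of the ODE system obtained by averaging $V^*$ and $F^*$ over $\Omega$ and keeping only the Neumann indices. It is zero if there are none.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:omega}, $\omega(\kappa,-V)<0$ near $(\kappa^*,V^*)$. Let $\mu>0$ differ from $\R^*=\R(\kappa^*,V^*,F^*)$. By Lemma \ref{lem:sign}, $\omega(\kappa^*,-V^*+F^*/\mu)$ is nonzero and has the sign of $\R^*-\mu$. By Theorem \ref{thm:omega}, $\omega(\kappa,-V+F/\mu)$ has this sign in a neighborhood, and hence so does $\R(\kappa,V,F)-\mu$. As $\mu$ is arbitrary, the limit follows.

Let $\kappa^*=0$. Lemma \ref{lem:slow} gives $\omega(0,M)=\sup_x\omega(M(x,\cdot))$ for $M=-V^*$ and for $M=-V^*+F^*/\mu$. So $\R^*\le\mu$ if and only if $R_0(x)\le\mu$ for all $x$. The first part, applied to ODE systems, shows that $R_0(x)$ is continuous. This proves (i). Statement (ii) is read off from \eqref{eq:hybrid}.
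\end{proof}

For periodic H\"older coefficients and a common type of boundary condition, (i) and (ii) give \cite[Theorem 4.1]{ZZ}. If the hypotheses hold at every $\kappa^*$, then $\R$ is continuous on the compact cube. In that case each limit $\kappa_i\to0$ or $\kappa_i\to\infty$ is uniform in the other diffusion coefficients, and all iterated limits commute.

In all the examples of this section and the next, $\Omega=(-1,1)$ and $a^i=1$. The boundary conditions are Neumann unless stated otherwise. For autonomous systems with $0<\kappa_i<\infty$, Lemma \ref{lem:sign} and \cite[Theorem 3.5]{Thieme} identify $\R$ with the spectral radius of $(V-\operatorname{diag}(\kappa_i)\partial_x^2)^{-1}F$.

\begin{proposition}\label{prop:jump}
Let $n=2$, $V=\Id$, $f_{11}=f_{22}=0$, $f_{12}=1_{(0,1)}$ and $f_{21}=1_{(-1,0)}$. Then $R_0(x)=0$ for all $x$, but every number in $[0,1/4]$ is a limit point of $\R(\kappa)$ as $\kappa\to0$.
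\end{proposition}

\begin{proof}
Each $F(x)$ is nilpotent, so $R_0(x)=0$. Put $\ell_i=\sqrt{\kappa_i}$. For $xy<0$, the Green function of $1-\kappa_i\partial_x^2$ equals $p_i(|x|)p_i(|y|)$, where
$$
p_i(x)=\frac{\cosh((1-x)/\ell_i)}{\sqrt{\ell_i\sinh(2/\ell_i)}} .
$$
Thus $\R^2$ is the spectral radius of a rank one operator, and $\R=\int_0^1p_1p_2\D x$. Since $p_i-(2\ell_i)^{-1/2}e^{-x/\ell_i}\to0$ in $L^2(0,1)$, we obtain
$$
\R(\kappa)=\frac{\sqrt{\ell_1\ell_2}}{2(\ell_1+\ell_2)}+o(1).
$$
The ratio $\ell_1/\ell_2$ is arbitrary, which proves the claim.
\end{proof}

\section{Rates of convergence}\label{sec:rate}

In this section, we find the rates in the three limits of \cite{ZZ}. Fix $T>0$, $K\ge2$ and $0<\alpha\le1$. Let $\mathcal H_K$ be the set of coefficient matrices that are $T$-periodic in $t$ and satisfy
$$
|M(x,t)|\le K,\qquad|M(x,t)-M(y,t)|\le K|x-y|^\alpha .
$$
A constant is called \emph{uniform} if it depends only on $n$, $T$, $K$, $\alpha$, $\oa$ and $\Omega$.

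\begin{lemma}\label{lem:rate}
There are uniform constants $C,\epsilon_0>0$ such that
$$
|\omega(\kappa,M)-\omega(0,M)|\le C\,\ok^{\,\alpha/(2n+\alpha)}
$$
for all cooperative $M\in\mathcal H_K$ and all $\ok\le\epsilon_0$.
\end{lemma}

\begin{proof}
After adding $K\,\Id$ and doubling $K$, we may assume that $M\ge0$.

Let $A(t)$ be any $T$-periodic matrix with $|A|\le K$. The matrix $P=e^{-\omega(A)T}O_A(s+T,s)$ has spectral radius one and norm at most $e^{2KT}$. In Schur form, it is a diagonal contraction plus a strictly triangular matrix of bounded norm. In the expansion of $P^k$, every product with at least $n$ strictly triangular factors vanishes. Hence $|P^k|\le C(1+k)^{n-1}$, and
\begin{equation}\label{eq:schur}
\Gamma_\lambda(A)\le C_0\sigma^{-n}\qquad\text{for }0<\sigma\le1,\ \lambda\ge\omega(A)+\sigma,
\end{equation}
with a uniform $C_0$. For small $r>0$, define $\sigma$ by $\sigma^n=2nKC_0r^\alpha$. Recall that $\omega_0:=\omega(0,M)=\sup_x\omega(M(x,\cdot))$.

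For the upper bound, define $A$ by \eqref{eq:supconv} with $M^*=M$, $\eta=0$ and $L=Kr^{\alpha-1}$. Then $A\ge M$ and $|A-M|\le nKr^\alpha$. By \eqref{eq:schur} and \eqref{eq:Gamma}, $\Gamma_{\omega_0+\sigma}(A(x,\cdot))\le(nKr^\alpha)^{-1}$. The matrix $A$ has Lipschitz constant $nL$, so Lemma \ref{lem:upper} gives
$$
\omega(\kappa,M)\le\omega_0+\sigma+n\oa\,\ok r^{-2}.
$$

For the lower bound, fix $x\in\oO$ and let $A(t)$ have the entries $(m_{ij}(x,t)-Kr^\alpha)_+$. By \eqref{eq:schur} and \eqref{eq:Gamma}, $\omega(M(x,\cdot))<\omega(A)+\sigma$. As $\Omega$ is Lipschitz, $\Omega\cap B_r(x)$ contains a ball of radius comparable to $r$. Lemma \ref{lem:lower}, with $\zeta$ supported in this ball, gives $\omega(\kappa,M)\ge\omega(M(x,\cdot))-\sigma-C\ok r^{-2}$.

Take the supremum over $x$, and choose $r=\ok^{\,n/(2n+\alpha)}$.
\end{proof}

To pass to $\R$, we use Kingman's convexity argument \cite{K1}. Write $M_\theta=-V+e^\theta F$.

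\begin{lemma}\label{lem:convex}
Assume that $\R(\kappa)$ and $\R(\kappa^*)=e^{-\theta_0}>0$ are defined. Let $\varphi(\theta)=\omega(\kappa^*,M_\theta)$, let $\theta_1<\theta_0$, and put $c=|\varphi(\theta_1)|/(\theta_0-\theta_1)>0$. If $0<\vartheta\le\theta_0-\theta_1$ and
$$
|\omega(\kappa,M_\theta)-\varphi(\theta)|\le c\vartheta\qquad\text{at }\theta=\theta_0\pm\vartheta,
$$
then $e^{-\vartheta}\le\R(\kappa)/\R(\kappa^*)\le e^\vartheta$.
\end{lemma}

\begin{proof}
For $\phi,\psi\ge0$, $\langle U_{\kappa^*,M_\theta}(t,s)\phi,\psi\rangle$ is a power series in $e^\theta$ with nonnegative coefficients, and so it is log-convex in $\theta$. Suprema and limits preserve convexity, hence $\varphi$ is convex. By Lemma \ref{lem:sign}, $\varphi(\theta_1)<0=\varphi(\theta_0)$. Therefore $\pm\varphi(\theta_0\pm\vartheta)\ge c\vartheta$, and $\pm\omega(\kappa,M_{\theta_0\pm\vartheta})\ge0$. Apply Lemma \ref{lem:sign} again.
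\end{proof}

\begin{theorem}\label{thm:rate}
Let $(V,F)$ be admissible.
\begin{enumerate}
\item[\rm(i)] Let $V,F\in\mathcal H_K$, $\omega(0,-V)\le-1/K$ and $\max_xR_0(x)\ge1/K$. There are uniform constants $C,\epsilon_0>0$ such that
$$
\Big|\R(\kappa)-\max_{x\in\oO}R_0(x)\Big|\le C\,\ok^{\,\alpha/(2n+\alpha)}\qquad\text{for }\ok\le\epsilon_0 .
$$
\item[\rm(ii)] If no index is Neumann, then $\R(\kappa)=O(1/\uk)$ as $\uk\to\infty$.
\item[\rm(iii)] Let $a^i,b_i,V,F$ be $T$-periodic. Let $\kappa^*\in(0,\infty]^n$ with $\omega(\kappa^*,-V)<0$, and let every index with $\kappa_i^*=\infty$ be Neumann. Then
$$
\R(\kappa)-\R(\kappa^*)=O\Big(\max_i\big|1/\kappa_i-1/\kappa_i^*\big|\Big)\qquad\text{as }\kappa\to\kappa^* .
$$
\end{enumerate}
For every $n$ and $\alpha$, statement {\rm(i)} is false with a larger exponent. The rate $1/\uk$ in {\rm(ii)}, and in {\rm(iii)} with all $\kappa_i^*=\infty$, is attained.
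\end{theorem}

\begin{proof}
(i) Take $\kappa^*=0$ in Lemma \ref{lem:convex}. By \eqref{eq:schur} and \eqref{eq:Gamma} applied to $-V(x,\cdot)$, there is a uniform $\theta_*$ such that $\varphi\le-1/(2K)$ on $(-\infty,\theta_*]$. So $\theta_*<\theta_0\le\ln K$. With $\theta_1=\theta_*-1$, the number $c$ has a uniform positive lower bound. Lemma \ref{lem:rate} applies, with a larger uniform $K$, to $-V$ and to all $M_\theta$ with $\theta\le\theta_0+1$. Thus $\R(\kappa)$ is defined for small $\ok$, and Lemma \ref{lem:convex} applies with $\vartheta=C\ok^{\,\alpha/(2n+\alpha)}\le1$.

(ii) Lemma \ref{lem:G}(i) and \eqref{eq:dyson} give $\|U_{\kappa,-V}(t,s)\|\le e^{(\|V\|_\infty-\gamma_0\uk)(t-s)}$. Hence $\|Q\|\le\|F\|_\infty/(\gamma_0\uk-\|V\|_\infty)$ for large $\uk$.

(iii) Draw an edge $j\to i$ if $i\ne j$ and $f_{ij}-v_{ij}$ is not zero almost everywhere. Ordering the strongly connected components makes all the period maps $U_{\kappa,M_\theta}(T,0)$ block triangular. By Lemma \ref{lem:sign}, $\R(\kappa)$ is the largest of the ratios of the diagonal blocks. So we may assume that the graph is strongly connected and that $F$ is not zero almost everywhere.

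Put $W_\theta=U_{\kappa^*,M_\theta}(T,0)$. By \eqref{eq:dyson} and Lemma \ref{lem:G}(iii), it is compact. By Lemma \ref{lem:G}(iv), its $(i,j)$ entry has an almost everywhere positive kernel if $i=j$ or $j\to i$. Hence all entries of $W_\theta^n$ have positive kernels. By Jentzsch's theorem \cite[Chapter V]{Schaefer}, $r(W_\theta)>0$ is an algebraically simple eigenvalue, and the rest of the spectrum has smaller modulus. Perturbation theory for simple eigenvalues shows that $\ln r(\cdot)$ is Lipschitz in a norm neighborhood of $W_\theta$.

We check that $\R(\kappa^*)>0$. Take $f_{ij}\ne0$ and $\psi_i=1_De_i$, with $D\subset\Omega$ compact and $|D|>0$. There is a closed path of length at most $n$ through $i$ that uses $f_{ij}$ (a loop if $i=j$). Following it with one jump per period in \eqref{eq:dyson}, after a shift making $-V$ nonnegative, gives $\langle W_\theta^n\psi_i,\psi_i\rangle\ge c_1e^\theta$. Also $W_\theta\ge c_2\,\psi_i\otimes\psi_i$. Here $c_1,c_2>0$ do not depend on $\theta$. So $r(W_\theta)^{n+1}\ge c_1c_2e^\theta>1$ for large $\theta$, and $\R(\kappa^*)>0$ by Lemma \ref{lem:sign}.

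Let $\delta=\max_i|1/\kappa_i-1/\kappa_i^*|>0$ be small. By Lemma \ref{lem:G}(i),
$$
\|G_\kappa(t,s)-G_{\kappa^*}(t,s)\|\le\chi(t-s),\qquad\chi(\tau)=C\delta+e^{-\gamma_0\tau/\delta}.
$$
Equation \eqref{eq:duhamel} and Gronwall's inequality give, locally uniformly in $\theta$,
$$
\|U_{\kappa,M_\theta}(T,0)-W_\theta\|\le\chi(T)+C\int_0^T\chi(\tau)\D\tau\le C\delta .
$$
Thus $|\omega(\kappa,M_\theta)-\varphi(\theta)|\le C\delta$ for $\theta$ near $\theta_0$, and Lemma \ref{lem:convex} proves (iii).

\medskip
{\it Optimality in} (i). For small $r>0$, let $b(x)=(r-|x|)_+^\alpha$, $V=\Id$, and
$$
Fu=u+(u_2,\dots,u_n,bu_1)^T,\qquad\kappa_1=\dots=\kappa_n=\epsilon:=4^{n+2}r^{2+\alpha/n}.
$$
The hypotheses hold with $K=2$, and $\max_xR_0(x)=1+r^{\alpha/n}$. Suppose that $z:=\R(\kappa)-1\ge r^{\alpha/n}/2$, so that $z\ge\epsilon$. The first component $u\ne0$ of a Krein--Rutman eigenfunction satisfies $(z-\epsilon\R(\kappa)\partial_x^2)^nu=bu$. Put $E=z\|u\|^2+\epsilon\|u'\|^2$. We have
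$$
\max u^2\le\tfrac12\|u\|^2+2\|u\|\|u'\|\le\frac{3E}{2\sqrt{z\epsilon}} .
$$
By the spectral theorem,
$$
z^{n-1}E\le\int_\Omega bu^2\D x\le2r^{1+\alpha}\max u^2\le\frac{3r^{1+\alpha}E}{\sqrt{z\epsilon}} .
$$
Thus $z^{2n-1}\epsilon\le9r^{2+2\alpha}$. But our choices give $z^{2n-1}\epsilon\ge32r^{2+2\alpha}$, a contradiction. So the error exceeds $r^{\alpha/n}/2$, which is a fixed multiple of $\epsilon^{\alpha/(2n+\alpha)}$.

\medskip
{\it Optimality in} (ii) {\it and} (iii). Take $n=1$ and $V=1$. With $F=1$ and the Dirichlet condition, $\R(\kappa)=(1+\pi^2\kappa/4)^{-1}$. With $F=2+\cos\pi x$ and the Neumann condition, $\R(\infty)=2$ and
$$
\R(\kappa)=\sup_{0\ne u\in H^1}\frac{\int_\Omega Fu^2\D x}{\|u\|^2+\kappa\|u'\|^2} .
$$
The choice $u=1+\cos(\pi x)/(2\pi^2\kappa)$ gives $\R(\kappa)\ge2+1/(6\pi^2\kappa)$ for $\kappa\ge1$.
\end{proof}

Periodicity is essential in (i). The next result shows that Theorem \ref{thm:R0} admits no rate in general, even for one equation with coefficients affine in $x$.

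\begin{proposition}\label{prop:slow}
Let $\sigma(\kappa)>0$ with $\sigma(\kappa)\to0$ as $\kappa\to0$. There is an almost periodic function $q$ with $|q|<1$ such that, for $V=1$ and $F=1+xq(t)$, one has $\R(\kappa)-\R(0)\ge\sigma(\kappa)$ along a sequence $\kappa\to0$.
\end{proposition}

\begin{proof}
Let $q(t)=\sum_{k\ge1}\epsilon_k\sin(t/T_k)$, where $\epsilon_k=100^{-k}$ and the $T_k\ge1$ will be chosen inductively. Since $q$ has mean zero, $R_0(x)=1$ for all $x$, and $\R(0)=1$.

Fix $\zeta\in C_c^\infty(1/2,1)$ with $\|\zeta\|=1$, and put $\bar x=\int x\zeta^2\D x>1/2$. Let $\mu=1+\epsilon_k/10$, and let $u>0$ solve $u_t=\kappa u_{xx}+(F/\mu-1)u$. Set $Y_\pm=\int\zeta(\pm x)^2\ln u\D x$. As in Lemma \ref{lem:lower},
$$
Y_\pm'\ge\frac{1\pm\bar xq(t)}\mu-1-\kappa\|\zeta'\|^2 .
$$
Lemma \ref{lem:G}(iv) and Jensen's inequality give $Y_\mp(t+1)\ge Y_\pm(t)-C(\kappa)$.

On a half-period where $\pm\sin(t/T_k)>0$, the mean of $\pm q$ is at least
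$$
\Big(\frac2\pi-\frac1{99}\Big)\epsilon_k-\frac2{\pi T_k}\sum_{j<k}\epsilon_jT_j .
$$
This exceeds $\epsilon_k/2$ for large $T_k$, whatever the later $T_j$ are. Follow $Y_\pm$ on such a half-period, and switch sign during its last unit of time. This gives
$$
\omega(\kappa,-1+F/\mu)\ge\frac{1+\epsilon_k/4}{1+\epsilon_k/10}-1-\kappa\|\zeta'\|^2-\frac{C'(\kappa)}{T_k}.
$$
Choose first $\kappa=d_k<1/k$ small, with $\sigma(d_k)\le\epsilon_k/10$, and then $T_k$ large, so that the right side is positive. By Lemma \ref{lem:sign}, $\R(d_k)>1+\epsilon_k/10\ge\R(0)+\sigma(d_k)$.
\end{proof}

\section{An application}\label{sec:app}

In this section, we return to the periodic Zika model of \cite[Section 6]{ZZ}, under the assumptions made there. In particular, all coefficients are positive and $\beta>\mu_1$. The linearized equations for infected hosts $u_1$ and infected vectors $u_2$ are
$$
\begin{cases}
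\partial_tu_1=\kappa_1\nabla\cdot(\delta_1\nabla u_1)-\gamma u_1+\sigma_1H_uu_2,\\
\partial_tu_2=\kappa_2\nabla\cdot(\delta_2\nabla u_2)-(\mu_1+\mu_2w_{\kappa_2})u_2+\sigma_2w_{\kappa_2}u_1,
\end{cases}
$$
with Neumann conditions. The off-diagonal terms form $F$. The total vector density $w_{\kappa_2}$ is the positive periodic solution of
$$
\partial_tw=\kappa_2\nabla\cdot(\delta_2\nabla w)+(\beta-\mu_1)w-\mu_2w^2 .
$$
By \cite[Section 6]{ZZ}, $w_{\kappa_2}$ converges uniformly as $\kappa_2\to0$ to the periodic solution $w_0$ of the pointwise logistic equation. As $\kappa_2\to\infty$, it converges uniformly to that of the averaged equation.

Here $V$ is diagonal with entries bounded below by a positive constant, so $\omega(\kappa,-V)<0$ on the whole square. Theorem \ref{thm:R0} therefore gives the limit of $\R$ as $\kappa\to(\kappa_1^*,0)$ and as $\kappa\to(\kappa_1^*,\infty)$, for every $\kappa_1^*\in[0,\infty]$. For fast hosts and slow vectors, that is, $\kappa\to(\infty,0)$, the limit is the ratio of
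$$
\begin{cases}
u_1'(t)=-(\Pi\gamma)(t)\,u_1(t)+\Pi(\sigma_1H_uu_2)(t),\\
\partial_tu_2=-(\mu_1+\mu_2w_0)u_2+\sigma_2w_0\,u_1(t).
\end{cases}
$$
If the coefficients do not depend on time, then $w_0=(\beta-\mu_1)/\mu_2$, and
$$
\lim_{(\kappa_1,\kappa_2)\to(\infty,0)}\R^2=\Big(\int_\Omega\gamma\D x\Big)^{-1}\int_\Omega\frac{\sigma_1\sigma_2H_u(\beta-\mu_1)}{\beta\mu_2}\D x .
$$

\end{document}
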